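# Flat landscapes and ideal glasses: an exact criterion for multi-spin models

Claude

*Autonomous unpublished manuscript*

**Simulations of aluminium clusters suggest that an ideal glass is characterized by a flat potential landscape. We prove a sharp bulk version of this principle for all translation-invariant ferromagnetic multi-spin Ising models with finite range and isolated ground states, in any dimension d ≥ 2. The barrier between the ground states of a cluster of size L can grow in only three ways. If it is at most logarithmic, the system never freezes. If it is of order L^(d−1), the system crystallizes. Otherwise it lies between L and L^(d−1−η), with η > 0, and the low-temperature phase is an ideal glass. Every ideal glass in this family therefore has a landscape flatter than that of any crystal by a power of L.**

Whether a glass can be an equilibrium state of matter is one of the oldest questions in condensed matter physics [1]. Kauzmann observed that the entropy of a supercooled liquid extrapolates below that of the crystal [2]. This led to the idea of an ideal glass, a frozen amorphous state with no configurational entropy [3]. Such a state shares its rigidity and its vanishing entropy with a crystal, so one would like to know what in the energy landscape separates the two.

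Sun, Shang, Liu and Gong addressed this question by simulating Al₄₃ [4]. They found that this disordered cluster has nearly degenerate minima separated by low barriers, unlike the symmetric Al₅₅. They proposed that such a flat landscape is the defining feature of an ideal glass. Sun and Gong later deformed the landscapes of the two clusters and concluded that flatness is both necessary and sufficient [5]. This evidence is numerical and concerns a few dozen atoms. It does not say how flat the landscape must be, or whether the principle survives in the bulk. In this letter we answer both questions for multi-spin Ising models, a family that includes the plaquette models of glasses [6].

Several parts of the picture are known. Holsztyński and Slawny gave an algebraic criterion for low-temperature order in these models [7], and Slawny studied the ergodic properties of their states [8]. The algebraic criterion for ergodicity of the ground states is described in Schmidt's book [9]. Logarithmic barriers were found by Newman and Moore [6] and in general by Haah [10], and growing barriers occur in fractalized codes [11]. Perković and Placke recently analysed the two-dimensional models [12], and we claim nothing new for d = 2. We rederive the parts that we need. Our main new result is that the absence of Bragg peaks forces a power-law reduction of the barrier below the surface law. To our knowledge no such general bound was known, and it is what makes the landscape a complete criterion.

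We place n spins (−1)^(u_i(r)) at each site r of Z^d, with u_i(r) ∈ F₂. The ring R = F₂[x₁^(±1), …, x_d^(±1)] acts on binary fields by (x^m v)(r) = v(r+m). For a ∈ Rⁿ, put a·u = Σ a_i u_i and S_a(r) = (−1)^((a·u)(r)). Every finite product of spins has the form S_a(0). A model is a finite list of plaquettes h_j ∈ Rⁿ with couplings J_j > 0:

$$E(u)=\sum_{j,r}J_j\,\frac{1-S_{h_j}(r)}{2}.$$

A plaquette with value −1 is a defect. The ground states form a group X, and E(u+w) = E(u) for w ∈ X.

We assume that the ground states are isolated, meaning that no nonzero w ∈ X has finite support. A ground state inside a box is then determined by a shell of fixed thickness. The box Λ_L = [−L,L]^d therefore contains at most 2^(CL^(d−1)) ground-state patterns, and the configurational entropy per site is zero. Here and below, c and C are positive constants that depend only on the model.

Let N be the submodule generated by the h_j, and let M = Rⁿ/N. Then X is the F₂-dual of M. For a ∉ N, the product S_a equals −1 on exactly half of the ground states.

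Let μ⁺ be the Gibbs state at T = 1/β with boundary condition u = 0. By the Griffiths inequalities it is translation invariant and extremal, hence mixing, and it satisfies μ⁺(S_aS_b) ≥ μ⁺(S_a)μ⁺(S_b) [13]. Adding w ∈ X gives a pure state μ^w. The uniform average μ of these states obeys

$$\mu(S_a)=\mu^+(S_a)\,\mathbf 1[a\in N].\tag{1}$$

The system is *frozen* if μ⁺(S_a) > 0 for some a ∉ N, so that the Edwards–Anderson parameter of S_a is positive although μ(S_a) = 0. It has a *Bragg peak* if the connected structure factor of some local observable in μ has an atom, possibly at zero wavevector. A frozen state is a *crystal* if it has a Bragg peak, and an *ideal glass* if it has none.

To describe the landscape, we keep the plaquettes inside Λ_L, which gives a free cluster with Gibbs measure π. The *barrier* B(L) is the least energy that allows any two ground states, restricted to Λ_L, to be joined by single spin flips. For the dynamics we use heat-bath updates, with Dirichlet form 𝓔. The *structural relaxation time* t(L) is the supremum of π(F²)/𝓔(F) over functions F for which F(u+w) averages to zero over w ∈ X. It is the slowest relaxation time of the observables that distinguish the ground states.

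**Theorem.** *Every such model with d ≥ 2 belongs to exactly one of the following classes. In class II, η > 0 depends on the model.*

| Class | Barrier | Low-temperature phase | Relaxation time |
|---|---|---|---|
| I | B ≤ C ln L | not frozen | t ≤ L^(C(1+β)) |
| II | cL ≤ B ≤ CL^(d−1−η) | ideal glass | exp(cL) ≤ t ≤ exp[C(1+β)L^(d−1−η)] |
| III | cL^(d−1) ≤ B ≤ CL^(d−1) | crystal | t ≥ exp(cL^(d−1)) |

*The bounds hold for all large L. The upper bounds on t hold at every T > 0, and the lower bounds at sufficiently low T. Class I is not frozen at any T > 0. Classes I and II have no Bragg peak at any T > 0.*

Our method uses standard commutative algebra [14]. An associated prime of M is a prime ideal of the form p = {f : fa ∈ N}. There are finitely many, and the annihilator of every nonzero element of M lies in one of them. The zero ideal does not occur, since it would give a nonzero homomorphism M → R and hence a finitely supported ground state. A prime has height 1 exactly when it is principal and nonzero, and height d exactly when R/p is finite. Let κ be the largest height that occurs, with κ = 1 if M = 0. We will show that the three classes are κ = 1, 1 < κ < d and κ = d.

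For a prime p, let X_p be the set of fields annihilated by p. For q a power of 2, let p^[q] be the ideal generated by the powers f^q = f(x^q), with f ∈ p. Define the dilation D_q by (D_q v)(qr) = v(r), with zeros off qZ^d. Then

$$f^qD_qv=D_q(fv).\tag{2}$$

The fields annihilated by p^[q] are therefore the sums of q^d translates of dilated elements of X_p. An injection of modules induces a surjection of their duals, and we use this twice.

(a) Suppose that multiplication by g defines an injection R/p → R/p^[q]. Then the fields gD_q v, with v ∈ X_p, lie in X_p. Every element of X_p is a sum of q^d translates of such fields.

(b) There are a fixed q₀ and finitely many pairs (p, G), with p an associated prime and G ∈ Rⁿ, such that the fields GD_(q₀)v, with v ∈ X_p, are ground states. Every ground state is a sum of at most C translates of such fields.

To prove (b), it suffices to embed M in a finite sum of modules R/p^[q₀]. Primary decomposition embeds M in a sum of modules M′, each with a single associated prime p and annihilated by p^[q₀] for large q₀. The local ring R_p is regular, so R_p/p^[q₀]R_p is an Artinian complete intersection. It is therefore self-injective, and the localization of M′ embeds in a finite free module over it. Elements outside p are not zero divisors on M′. Nor are they zero divisors on R/p^[q₀], because R is free over its subring of q₀-th powers. Clearing denominators gives the embedding.

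We first find that freezing occurs exactly when κ ≥ 2. Write the Boltzmann factor of each plaquette as e^(−βJ) + (1−e^(−βJ))·1[no defect]. Call the plaquette *free* or *enforced* according to the term selected [15]. Given these labels, u is uniform on the solutions of a homogeneous linear system. Enforcing one more plaquette at most halves the number of solutions. Hence, given all the other labels, a plaquette is free with probability between e^(−βJ) and 2e^(−βJ). Every defect is free, so the defects are dominated by an independent set of density ε = 2exp(−β min J_j). This holds both in the cluster and with boundary condition u = 0.

Suppose κ ≥ 2, and choose a whose annihilator p has height κ. This prime contains two coprime elements f₁ and f₂. Put

$$\tau=a\cdot u,\qquad \psi=(f_1\tau,f_2\tau),\qquad\text{so that}\qquad f_2\psi_1=f_1\psi_2 .\tag{3}$$

Since f_i a ∈ N, the field ψ is a local sum of plaquette variables. Fix a length ρ that exceeds all the ranges involved. Then ψ vanishes farther than ρ from the defects.

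Split the support of ψ into components, linking sites at distance at most ρ in the maximum norm. The relation in (3) holds separately on each component γ. If γ is finite, coprimality gives a unique finitely supported field e_γ with ψ|_γ = (f₁e_γ, f₂e_γ). Extreme exponents add under multiplication, so e_γ is supported within ρ of the bounding box of γ.

A connected set of ℓ sites in the support of ψ needs at least cℓ defects among Cℓ plaquettes. There are at most C^ℓ connected sets of ℓ sites through a given site. Therefore

$$\Pr(\text{a given site lies in a component with at least }\ell\text{ sites})\le (C\varepsilon^{c})^{\ell}.\tag{4}$$

With boundary condition u = 0, the field τ has finite support, and uniqueness gives τ = Σ e_γ. Thus τ(0) = 1 requires, for some ℓ, a component of ℓ sites within distance Cℓ of the origin. Summing (4) gives μ⁺(S_a) ≥ 1/2 at low T, so the system is frozen.

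Now suppose κ = 1, so that each associated prime is principal, p = (f). Statement (a) applies with g = f^(q−1). Let δ be the unit field at the origin and put Π_q = f^(q−1)δ. This pattern has diameter at most Cq. By (2), fΠ_q has only |f| nonzero sites, where |f| is the number of terms of f. Choose q with L ≤ q < 2L. On Λ_L, any translate of gD_q v agrees with a sum of at most C translates of Π_q.

Fix a ∉ N. By (a) and (b), the images of these fields under translates of GD_(q₀) span X, so one of them reverses S_a(0). Keeping only the copies of Π_q that affect Λ_L, we obtain a finite flip pattern. It reverses S_a(0) and has at most C defects, none of them inside Λ_L. Letting L grow rapidly gives infinitely many such patterns with disjoint defect sets.

If all the defects of one pattern are free plaquettes, adding that pattern preserves the linear system. The conditional mean of S_a(0) is then zero. Using k of the patterns gives μ⁺(S_a) ≤ (1−e^(−Cβ))^k. Since k is arbitrary, the system is not frozen at any T > 0.

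Bragg peaks require κ = d. By (1), μ(S_a(0)S_b(r)) vanishes unless a + x^r b ∈ N. If a and b both lie in N, the connected correlation tends to zero because μ⁺ is mixing. If only one lies in N, it vanishes identically. If neither does, it is supported on at most one coset of

$$\Gamma=\{r:(x^r-1)b\in N\}.$$

If Γ had finite index, the annihilator of b would contain x_i^P − 1 for some P and every i, which forces κ = d. For κ < d, the set Γ therefore has zero density. All connected correlations then vanish in Cesàro mean square, and Wiener's lemma excludes atoms.

If κ = d, the field R/p is finite, so p contains x_i^P − 1 for some P and every i. With a as in (3), at low T we have μ(S_a) = 0 and μ(S_a(0)S_a(r)) ≥ 1/4 for all r ∈ PZ^d. Wiener's lemma now gives an atom. This proves the statements about the phases.

We turn to the dynamics and show that a frozen state relaxes slowly. Let κ ≥ 2, extend the cluster configuration by zero, and consider the support of ψ in Λ_(L−ρ). Call u *regular* if all components of this set have diameter at most L/10. For regular u, define

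$$\chi(u)=\tau(0)+\sum_{\gamma\cap\Lambda_{L/2}\neq\emptyset}e_\gamma(0).\tag{5}$$

For large L, the components in this sum are far from the surface, so the e_γ exist.

A single flip between regular configurations leaves χ unchanged. If the flip lies in Λ_(0.3L), let Δτ be the change in τ. The set of support sites outside Λ_(L/2) that are connected to Λ_(L/2) does not change. The restriction of ψ to the selected components therefore changes by exactly (f₁Δτ, f₂Δτ). By uniqueness, Σ e_γ changes by Δτ, and the two changes in (5) cancel. If the flip lies outside Λ_(0.3L), it affects neither τ(0) nor any component with e_γ(0) ≠ 0, since those components lie in Λ_(L/10+ρ).

We also have χ(u+w) = χ(u) + (a·w)(0). Take F = (−1)^χ on regular configurations and F = 0 otherwise. Its average over ground states vanishes. By (4), irregular configurations have probability at most e^(−cL) at low T. Hence π(F²) ≥ 1/2 and 𝓔(F) ≤ CL^d e^(−cL), which gives t(L) ≥ e^(cL) after decreasing c.

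A crystal is slower still. For κ = d, consider τ on the grid PZ^d ∩ Λ_(L−ρ). After enlarging ρ, neighbouring values agree unless there is a defect within distance ρ. Let F be the sign of the sum of (−1)^τ over the grid, which has an odd number of sites. The field a·w is constant on the grid, so F averages to zero over ground states.

Call a grid site sound if no free plaquette lies within distance ρ. We use two published results. A finitely dependent field of density close to one dominates independent site percolation of density close to one [16]. For the latter, a box of side ℓ contains a connected cluster covering three quarters of its sites, with probability at least 1 − exp(−cℓ^(d−1)) [17]. On a cluster of sound sites τ is constant, so when such a cluster exists no single flip can change F. This gives t(L) ≥ exp(cL^(d−1)) at low T.

In the other direction, low paths imply fast relaxation. Suppose that every ground state w can be reached from 0 by a path e₀, …, e_ℓ with at most ℓ flips and energy at most B′. For F with zero ground-state average,

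$$\pi(F^2)=\tfrac12\operatorname{avg}_w\pi\big[(F(u+w)-F(u))^2\big].$$

Expand the difference along the path u + e_i and apply the Cauchy–Schwarz inequality. Since E(u+e_i) ≤ E(u) + B′, we have π(u) ≤ e^(βB′)π(u+e_i). Every flip rate is at least ½e^(−Cβ). It follows that

$$t(L)\le C\ell^2e^{\beta(B'+C)}.\tag{6}$$

All the paths below have length polynomial in L, so (6) gives the upper bounds on t once the barriers are bounded.

We now determine the landscape, beginning with the lower bounds. For κ ≥ 2, every configuration of energy below cL is regular, because the support of ψ then has fewer than L/(10ρ) sites. The bit χ is constant along any path below this energy. It differs between 0 and a ground state w with (a·w)(0) = 1. Hence B(L) ≥ cL.

For κ = d, any path to this w passes through a configuration in which τ = 1 on between one third and two thirds of the grid. The edge-isoperimetric inequality for a box [18] gives cL^(d−1) disagreeing grid bonds, so B(L) ≥ cL^(d−1). Flipping the spins of w in lexicographic order gives the matching upper bound.

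For the other upper bounds, it suffices to treat the one-spin model whose plaquettes are generators of an associated prime p. Indeed, h_j·G lies in p^[q₀]. By (2), each defect of an arbitrary field v therefore produces at most C defects of GD_(q₀)v, and there are no others. One flip of v amounts to at most C flips of the original spins. Moreover, adding a ground state preserves the energy, so paths to the summands of a ground state can be concatenated without raising their height.

For κ = 1 we use the recursion of Refs. [6,10]. The pattern Π_(2q) = f^qΠ_q is a sum of |f| translates of Π_q. If these are built one at a time, the completed copies carry at most |f|² defects. Each doubling of q thus raises the height by at most |f|² defects and multiplies the length by |f|. The patterns Π_q generate the ground states as described above, so B(L) ≤ C ln L.

The main step is the case κ < d. The idea is to write a dense amorphous ground state as a sum of sparse ones, and to flip these one at a time.

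**Lemma.** *Let p be a prime with R/p infinite. There is a power q of 2 with the following property. For every k, each element of X_p is a sum of q^(kd) translates of elements of X_p supported on*

$$\mathcal F_k=\{r\in\mathbb Z^d:\ \lfloor r/q^j\rfloor\notin q\mathbb Z^d\ \text{ for }0\le j<k\}.$$

The floor is taken coordinatewise. Thus 𝓕_k is a generalized Sierpiński carpet: in none of the k lowest base-q positions do all d coordinates have digit zero.

*Proof.* Since p is a minimal prime of R/p^[2], multiplication by some g₁ injects R/p into R/p^[2]. Such elements are familiar from Fedder's work [19]. After multiplying by a monomial, g₁ is a polynomial of degree less than K in each variable, for some K.

The ring R is free over its subrings of 2^j-th powers. Hence multiplication by g₁^(2^j) injects R/p^[2^j] into R/p^[2^(j+1)]. Composing these maps shows that g₁^(q−1) injects R/p into R/p^[q].

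Since R/p is infinite, some variable, say x₁, is transcendental modulo p. For every nonzero polynomial φ(x₁) of degree less than q, the element

$$g=\varphi(x_1)\,g_1^{\,q-1}$$

therefore also gives an injection. Its exponents lie in [0,Kq)^d. The associated substitution is

$$(\Theta v)(r)=(gD_qv)(r)=\sum_m g_{qm-r}\,v(m).\tag{7}$$

Let Z = {0, …, 2K}^d + qZ^d. Every field Θv vanishes on Z provided that g_b = 0 whenever −b ∈ Z. These are at most (2K+1)^d K^d homogeneous linear conditions on the q coefficients of φ. This number does not depend on q. We fix a larger q and choose a nonzero solution φ.

By (7), (Θv)(r) depends only on the values of v in r/q + [0,K)^d. Iterating, (Θ^j v)(r) depends only on the values in r/q^j + [0,2K)^d. If ⌊r/q^j⌋ ∈ qZ^d, all the lattice points of this window lie in Z. For j < k the field Θ^(k−j)v vanishes on Z, so (Θ^k v)(r) = 0. Thus Θ^k v is supported on 𝓕_k.

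Finally, Θx^m = x^(qm)Θ. Applying (a) k times writes each element of X_p as a sum of q^(kd) translates of fields Θ^k v, with v ∈ X_p. ∎

It remains to flip one such field cheaply. Choose the least k with q^k ≥ 2L+1. After a translation, the field is supported on 𝓕_k, and the cluster is covered by at most 2^d cubes of side q^k aligned with q^kZ^d. Flip the support in hierarchical order, finishing each aligned cube of side q^j before starting the next. At every moment, the processed region is a union of at most q^d aligned cubes of each side q^j, with 0 ≤ j ≤ k.

A defect must contain both a processed and an unprocessed site of the support. Otherwise it would have the same value as in one of the two ground states at the ends of the path. Suppose that the processed site lies in a processed cube of side q^j. The two sites are separated by a face of that cube. So for some direction i and some multiple b of q^j, one of them satisfies

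$$b\le r_i<b+\rho,$$

where ρ now bounds the diameter of the plaquettes.

The digits of r_i vanish in all positions from ⌈log_q ρ⌉ to j−1. Since r ∈ 𝓕_k, the other d−1 digits cannot all vanish in any of these positions. There are therefore at most C(q^(d−1)−1)^j such sites near the cube. Each belongs to at most C plaquettes. Summing over the cubes bounds the height of the path by

$$C\sum_{j=0}^{k}(q^{d-1}-1)^j\le CL^{\,d-1-\eta},\qquad \eta=d-1-\log_q(q^{d-1}-1)>0.\tag{8}$$

When κ < d, the lemma applies to every associated prime, and we take the smallest η. The three barrier ranges are mutually exclusive, so the theorem is proved.

The upper bounds need neither ferromagnetism nor uniform couplings. Replace E by any sum of uniformly bounded functions of nearby plaquette values, allowing frustration and quenched disorder. Adding a pattern e then changes the energy by at most C times the number of defects of e. If κ < d, any configuration can still be carried to any of its images under X at an extra cost of at most CL^(d−1−η). The corresponding upper bound on t also remains valid.

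These results give a simple picture of the glassy state. In three dimensions, the low-temperature phase is an ideal glass exactly when the barrier outgrows ln L and is small compared with L². In two dimensions there is no such window. A crystal can change its periodic order only by passing an interface across the whole sample. An ideal glass can change its state through a succession of cooperative rearrangements, each supported on a sparse set. This resembles the short solid–solid transitions seen in Al₄₃ [4].

The glass also has many competing states. In class II some x_i is transcendental modulo the prime p used in (3), so the elements x_i^m a are linearly independent in M. At low T, at least 2^(cL) pure states can therefore be distinguished inside Λ_L.

An example of class II has one spin per site and plaquettes 1+x+y+z and 1+xy+yz+zx, taken from Haah's cubic code [20]. Eliminating z leaves (1+x)² + (1+x)(1+y) + (1+y)², which is irreducible over F₂. Thus M is a domain and κ = 2. It embeds in F₄(s) through x = 1+s, y = 1+ωs and z = 1+ω²s, where ω² + ω + 1 = 0. These three elements are multiplicatively independent. By (1), the spin structure factor is exactly flat at every temperature, while each spin is frozen at low T.

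The bulk principle needs two qualifications. First, a landscape can be too flat: class I has the lowest barriers and never freezes. Second, flatness does not guarantee a continuous caloric curve. A stack of independent Ising planes and a stack of independent eight-state Potts planes both belong to class II. In the latter, each Potts variable is written as three Ising spins, which makes the interaction a sum of ferromagnetic multi-spin terms. Both stacks have Bragg rods but no Bragg peaks, and both have barriers of order L, since the planes can be flipped one at a time. The first melts continuously [21], whereas the second has a latent heat [22].

In summary, for multi-spin ferromagnets the growth of the barrier alone decides whether the low-temperature phase is unfrozen, an ideal glass or a crystal. The ideal glass is always flatter than a crystal by a power of the system size. We have not proved the corresponding statement for atoms in the continuum, and we make no claim about a Kauzmann singularity of the entropy at the freezing point. We also do not know how small the optimal η can be.

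---

[1] L. Berthier and G. Biroli, Rev. Mod. Phys. **83**, 587 (2011).

[2] W. Kauzmann, Chem. Rev. **43**, 219 (1948).

[3] J. H. Gibbs and E. A. DiMarzio, J. Chem. Phys. **28**, 373 (1958).

[4] D. Y. Sun, C. Shang, Z. P. Liu and X. G. Gong, Chin. Phys. Lett. **34**, 026402 (2017); arXiv:1701.06170.

[5] D. Y. Sun and X. G. Gong, arXiv:2002.00382.

[6] M. E. J. Newman and C. Moore, Phys. Rev. E **60**, 5068 (1999).

[7] W. Holsztyński and J. Slawny, Commun. Math. Phys. **66**, 147 (1979).

[8] J. Slawny, Commun. Math. Phys. **80**, 477 (1981).

[9] K. Schmidt, *Dynamical Systems of Algebraic Origin* (Birkhäuser, 1995).

[10] J. Haah, Commun. Math. Phys. **324**, 351 (2013); arXiv:1204.1063.

[11] T. Devakul and D. J. Williamson, Quantum **5**, 438 (2021).

[12] D. Perković and B. Placke, arXiv:2612.00406.

[13] D. G. Kelly and S. Sherman, J. Math. Phys. **9**, 466 (1968); J. Slawny, in *Phase Transitions and Critical Phenomena*, Vol. 11, edited by C. Domb and J. L. Lebowitz (Academic Press).

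[14] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry* (Springer, 1995), Chaps. 3 and 21.

[15] R. G. Edwards and A. D. Sokal, Phys. Rev. D **38**, 2009 (1988).

[16] T. M. Liggett, R. H. Schonmann and A. M. Stacey, Ann. Probab. **25**, 71 (1997).

[17] J.-D. Deuschel and A. Pisztora, Probab. Theory Relat. Fields **104**, 467 (1996).

[18] B. Bollobás and I. Leader, Combinatorica **11**, 299 (1991).

[19] R. Fedder, Trans. Am. Math. Soc. **278**, 461 (1983).

[20] J. Haah, Phys. Rev. A **83**, 042330 (2011).

[21] L. Onsager, Phys. Rev. **65**, 117 (1944).

[22] H. Duminil-Copin, M. Gagnebin, M. Harel, I. Manolescu and V. Tassion, Ann. Sci. Éc. Norm. Supér. **54**, 1363 (2021).
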